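\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rs}{{\restriction}}
\newcommand{\Pw}{\mathscr{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ERs}{\mathsf{ER_{sharp}}}
\newcommand{\ERt}{\mathsf{ER_{tower}}}
\newcommand{\ERe}{\mathsf{ER}_{\exists}}
\newcommand{\FR}{\mathsf{FR}}
\newcommand{\DM}{\mathsf{EDM_{DM}}}
\newcommand{\BG}{\mathsf{EDM_{BG}}}
\newcommand{\T}{\mathsf{EDM_{T}}}

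\begin{document}

\title{Three forms of the Erd\H{o}s-Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much choice is contained in the Erd\H{o}s-Rado theorem for arbitrary infinite sets. The bound on the colored set may be the exact one, a finite tower of power sets, or absent. In Fraenkel-Mostowski models and symmetric extensions all three forms are equivalent to the axiom of choice. We show that in $\ZF$ they are pairwise inequivalent: the first is equivalent to choice, the second does not imply choice for countably many pairs, and the third is conservative for a class of sentences containing the usual choice principles. The main result is that Ramsey's theorem for \emph{all} sets and \emph{all} exponents is consistent relative to $\ZF$. In our models, for every infinite $X$ and every coloring of the subsets of $\Pw^5(X)$ by elements of $X$, there is a set of size $|X|$ on whose subsets the color depends only on cardinality.
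\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S:Intro}

This paper is about the deductive strength of the partition calculus in set theory without the axiom of choice, $\AC$. The subject rests on three theorems. Blass \cite{Blass77} located Ramsey's theorem among the weak choice principles. The Erd\H{o}s-Dushnik-Miller theorem was treated by Banerjee and Gopaulsingh \cite{BG}, by Tachtsis \cite{Tachtsis}, and by Howard and Tachtsis \cite{HT}, who distinguished three forms of it and proved the strongest equivalent to $\AC$. The third theorem produces homogeneous sets of any prescribed size. (The notation is explained in Section \ref{S:Defs}.)

\begin{theorem}[Erd\H{o}s and Rado \cite{ER56}, in $\ZFC$] \label{T:ER}
If $\kappa$ is an infinite cardinal and $2\le n<\omega$, then $|\Pw^{n-1}(\kappa)|^+\to(\kappa^+)^n_\kappa$.
\end{theorem}

For sets that need not be well-orderable we consider three forms, which retain less and less of the bound. In each, $n$ ranges over the integers $\ge2$.

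\vskip.1in
\noindent $\ERs$: If $X$ is infinite and $|Y|>|\Pw^{n-1}(X)|$, then $Y\to(X)^n_X$.
\vskip.05in
\noindent $\ERt$: For every $n$ there is $k\in\omega$ such that $\Pw^k(X)\to(X)^n_X$ for all infinite $X$.
\vskip.05in
\noindent $\ERe$: For every $n$ and every infinite $X$ there is a set $Y$ with $Y\to(X)^n_X$.
\vskip.1in

Clearly $\AC\Rightarrow\ERs\Rightarrow\ERt\Rightarrow\ERe$. The usual models suggest that all four statements are equivalent. Indeed, we will see that $\ERe$ is false in every Fraenkel-Mostowski model and every symmetric extension in which $\AC$ is false. Nevertheless $\ERt$ does not imply $\AC$, and much more than $\ERt$ can hold. Write $Y\to(X)^*_C$ if for every $\chi:\Pw(Y)\to C$ there is $H\subseteq Y$ such that $|H|=|X|$ and equinumerous subsets of $H$ have the same color. The \emph{full Ramsey principles} are the following.

\vskip.1in
\noindent $\FR$: For every set $X$ there is a set $Y$ with $Y\to(X)^*_X$.
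\vskip.05in
\noindent $\FR_5$: For every infinite set $X$, $\Pw^5(X)\to(X)^*_X$.
\vskip.1in

Thus $\FR$ is the finite Ramsey theorem with the word ``finite'' deleted. It covers all exponents, finite or infinite, and therefore contradicts $\AC$ \cite{ER52}. It implies $\ERe$, and $\FR_5$ implies $\ERt$ with a tower whose height does not depend on $n$. Our results are as follows.

\begin{theorem} \label{T:Main}
\begin{enumerate}
\item $\ERs$ is equivalent to $\AC$. So is $\ERe$ in the presence of small violations of choice or of the Kinna-Wagner principle.
\item If $\ZF$ is consistent, then so are $\ZF+\FR_5+\BG$ and $\ZF+\FR_5+\neg\AC^{\aleph_0}_2$.
\item Every local sentence provable in $\ZF+\FR$ is provable in $\ZF$.
\end{enumerate}
Hence, if $\ZF$ is consistent, no two of $\ERs$, $\ERt$ and $\ERe$ are equivalent in $\ZF$.
\end{theorem}

No large cardinals are used. The models also satisfy an induced Ramsey theorem for arbitrary graphs (Theorem \ref{T:Graphs}). Part (2) shows that the equivalence with $\AC$ in \cite{HT} depends on the exact bound: $\AC$ can fail although, for every infinite $X$, every graph on $\Pw^5(X)$ has a denumerable independent set or a clique of size $|X|$.

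Earlier work has dealt with two special situations. For well-orderable sets, the basic partition theorems have versions provable in $\ZF$; see Forster \cite{Forster}, Karagila \cite{KaragilaAbs}, Csern\'ak and Soukup \cite{CS}, and Shen \cite{Shen}. For a homogeneous set whose size is fixed in advance, one can use a permutation model and the Jech-Sochor theorem. In this way Gardiner and Schilhan \cite{GS} obtained a model of $\ZF$ with a graph $\Delta$ such that $\Delta\to(\Gamma)^\Gamma_2$ for all countable graphs $\Gamma$. This is the closest result known to us. The difficulty in passing to all sets is that each witness $Y$ creates new non-well-orderable sets, which need witnesses of their own. By Proposition \ref{P:SVC}, no construction of set length can catch up.

Several ingredients of our construction are borrowed. Sets of Cohen generic objects serve as atoms, as in the Jech-Sochor theorem \cite[Chapter 6]{JechAC}. Each stage imitates the model $\N12(\aleph_1)$, whose homogeneous orbits are exploited in \cite{HT}. Forcing over the non-well-orderable sets of an earlier stage goes back at least to Monro \cite{Monro}, and long iterations of symmetric extensions were developed by Karagila \cite{KaragilaIt, KaragilaMorris}. Lemma \ref{L:Cont} is modeled on the continuity lemma of Halpern and L\'evy \cite{HL}. Our proofs do not rely on any general theory of symmetric iterations.

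\section{Definitions} \label{S:Defs}

\begin{definition}
Let $X$, $Y$, $Z$ and $C$ be sets.
\begin{enumerate}
\item $\Pw^0(X)=X$, and $\Pw^{k+1}(X)$ is the power set of $\Pw^k(X)$.
\item $|X|\le|Y|$ means that $X$ injects into $Y$, and $|X|<|Y|$ means that in addition $|Y|\nleq|X|$.
\item The \emph{Hartogs number} $\aleph(X)$ is the least ordinal that does not inject into $X$.
\item $[Y]^Z=\{z\subseteq Y:|z|=|Z|\}$.
\item $Y\to(X)^Z_C$ means that for every $\chi:[Y]^Z\to C$ there is $H\subseteq Y$ such that $|H|=|X|$ and $\chi$ is constant on $[H]^Z$. Such an $H$ is \emph{homogeneous}.
\end{enumerate}
\end{definition}

If $C\ne\emptyset$, then $Y\to(X)^*_C$ implies $Y\to(X)^Z_C$ for every $Z$. Both relations are preserved when $Y$ is replaced by a set into which it injects.

\begin{definition}
A sentence $\sigma$ is \emph{local} if $\ZF$ proves that $\sigma$ is equivalent to ``$V_\theta\models\sigma$ for all limit ordinals $\theta>\omega$''.
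\end{definition}

Any sentence $\forall X\,\varphi(X)$ in which the quantifiers of $\varphi$ range over a fixed finite number of iterated power sets of $\mathrm{TC}(X)\cup\omega$ is local. So $\AC$, dependent choice, the Boolean prime ideal theorem and the principles (1)--(5) below are local. So is $\ERt$: if, for some $n$, every $k$ has a counterexample, then by Replacement a single $V_\theta$ contains counterexamples for all $k$.

\section{Weak Forms of $\AC$}

We use the following principles. A general reference is \cite{HR}.
\begin{enumerate}
\item $\AC^{\aleph_0}_2$: Every countable family of two-element sets has a choice function.
\item $\mathsf{RT}$: Every infinite graph has an infinite clique or an infinite independent set.
\item $\DM$: Every graph on an uncountable set $V$ has a denumerable independent set or a clique of size $|V|$. (Uncountable means $|V|\nleq\aleph_0$.)
\item $\BG$: Every uncountable graph has a denumerable independent set or an uncountable clique.
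\item $\T$: Every uncountable graph has an infinite independent set or an uncountable clique.
\item $\mathsf{KW}$ (Kinna-Wagner): Every set injects into the power set of an ordinal.
\item $\mathsf{SVC}$ (small violations of choice): There is a set $S$ such that every non-empty set is a surjective image of $S\times\alpha$ for some ordinal $\alpha$.
\end{enumerate}
It is known that $\AC\Leftrightarrow\DM\Rightarrow\BG\Rightarrow\T\Rightarrow\mathsf{RT}\Rightarrow\AC^{\aleph_0}_2$; see \cite{BG,HT}. Blass \cite{Blass79} showed that $\mathsf{SVC}$ holds in every Fraenkel-Mostowski model with a set of atoms and in every \emph{symmetric extension}, by which we mean a symmetric submodel of a set-generic extension of a model of $\ZFC$.

\section{$\mathsf{ER}$ and $\AC$: Positive Results}

The proofs in this section work in $\ZF$ and in $\mathsf{ZFA}$. For distinct $x,y\in2^\alpha$, let $\partial(x,y)$ be the first ordinal at which they differ.

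\begin{proposition} \label{P:Sharp}
$\ERs$ is equivalent to $\AC$, even when restricted to $n=2$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{T:ER}. For the other, let $A$ be a set, let $\beta\ge\aleph(\Pw(A))$ be an infinite ordinal, and let $X=A\sqcup\beta$. Identify $\Pw(X)$ with $\Pw(A)\times2^\beta$. Let $\kappa=\aleph(\Pw(X))$ and $Y=\Pw(X)\sqcup\kappa$, so that $|Y|>|\Pw(X)|$.

Give color $0$ to pairs inside $\kappa$ and color $1$ to pairs with exactly one member in $\kappa$. Give $\{(a,x),(b,y)\}$ color $2$ if $a\ne b$, and color $3+\partial(x,y)$ if $a=b$. All colors are in $\beta$. Let $H$ be homogeneous of size $|X|$. The colors $1$ and $3+\xi$ have no homogeneous triples, and color $2$ would give $|\beta|\le|H|\le|\Pw(A)|$. So $H\subseteq\kappa$, and $A$ is well-orderable.
\end{proof}

\begin{proposition} \label{P:SVC}
Each of $\mathsf{SVC}+\ERe$ and $\mathsf{KW}+\ERe$ implies $\AC$.
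\end{proposition}

\begin{proof}
Let $A$ be infinite. Suppose that $S$ witnesses $\mathsf{SVC}$. Let $X=A\sqcup\aleph(\Pw(S))$, let $Y\to(X)^2_2$, and let $p:S\times\alpha\to Y$ be onto. Put $S_y=\{s\in S:y\in p[\{s\}\times\alpha]\}$, and color $\{y,y'\}$ according to whether $S_y=S_{y'}$. On a homogeneous set $H$ of size $|X|$ the map $y\mapsto S_y$ cannot be one to one, so it is constant. Then $H\subseteq p[\{s\}\times\alpha]$ for some $s$. Hence $H$ and $A$ are well-orderable.

Now assume $\mathsf{KW}$ and take $Y\subseteq2^\alpha$ with $Y\to(A)^3_2$. If $x<y<z$ lexicographically, then $\partial(x,y)\ne\partial(y,z)$, and $\partial(x,z)$ is the smaller of the two. Color the triple according to which is smaller, and let $H$ be homogeneous of size $|A|$. By symmetry suppose that it is always $\partial(x,y)$. For non-maximal $x\in H$, the ordinal $\partial(x,y)$ is then the same for all $y>x$ in $H$, and it increases strictly with $x$. So $H$ is well-orderable.
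\end{proof}

This proves Theorem \ref{T:Main}(1). In particular, if $\ZF$ is consistent then it does not prove $\ERe$.

\section{A Model of $\FR$} \label{S:Model}

\subsection{Terminology and standard facts}

We use the following results about forcing.

\begin{lemma} \label{L:Facts}
\begin{enumerate}
\item (Vop\v{e}nka; \cite[Theorem 15.46]{JechST}) If $V=L[r]$ for a set of ordinals $r$, then $V$ is a set-generic extension of $\mathrm{HOD}$.
\item (\cite[Lemma 15.43]{JechST}) A model of $\ZFC$ lying between a model $K$ of $\ZFC$ and a generic extension of $K$ by a complete Boolean algebra is a generic extension of $K$ by a complete subalgebra.
\item (Easton; \cite[Lemma 15.19]{JechST}) In a model of $\ZFC$, let $\lambda$ be regular and uncountable, let $|P|<\lambda$, and let $Q$ be ${<}\lambda$-closed. Every sequence of ordinals of length ${<}\lambda$ in an extension by $P\times Q$ lies in the extension by $P$.
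\item (\cite[Section 2.2]{Friedman}) Suppose that a definable class forcing over a model of $\ZFC$ has this property: for each definable set-indexed family of dense classes $D_i$ there is a family of predense sets $d_i\subseteq D_i$. Then it is pretame. Its generic extensions therefore satisfy $\ZF$ without Power Set, with predicates for the ground model and the generic allowed in the schemes.
\end{enumerate}
\end{lemma}

As usual we speak of countable transitive models. All the auxiliary generics below lie in the given generic extension, so the arguments apply to arbitrary countable models and yield relative consistency.

Fix a countable transitive model $M=L(S)$ of $\ZF$, where $S$ is an infinite transitive set. Let $h:\omega\to S$ be generic over $M$ for $\mathbb C=S^{<\omega}$. Then $M[h]=L[r]$ for $r=\{(m,n):h(m)\in h(n)\}$. So $M[h]$ satisfies $\ZFC+\mathsf{GCH}$ and has a well-ordering definable from $h$. Fix also $K$ and $\lambda_0$ such that

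\vskip.1in
\noindent $(\ast)$ $K$ is an inner model of $\ZFC$ definable in $M$, $\lambda_0$ is an infinite successor cardinal of $M[h]$, and $M[h]$ is a generic extension of $K$ by a forcing of size ${<}\lambda_0$ in $K$.
\vskip.1in

Such a pair always exists. Since $\mathbb C$ is weakly homogeneous, $K=\mathrm{HOD}^{M[h]}$ is a definable class of $M$. By Lemma \ref{L:Facts}(1), any sufficiently large successor cardinal $\lambda_0$ will do.

The \emph{stages} are the successor cardinals of $M[h]$ that are $\ge\lambda_0$. Equivalently, they are $\lambda_0$ and the successor cardinals of $K$ above it. The letters $\lambda,\mu,\delta$ denote stages.

Let $Q_\lambda$ be the forcing, as computed in $K$, of partial functions $\lambda\times\lambda\to2$ of size ${<}\lambda$. We regard a condition $q$, or a generic function $g$, as a $\lambda$-sequence of \emph{columns} $q(\xi)$ or $g(\xi)$. If $y$ is a sequence of functions $\lambda\to2$, we write $q\sqsubseteq y$ when $q(\xi)\subseteq y(\xi)$ for all $\xi\in\dom y$. Let
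\[
J_\lambda=\{j\in K: j\text{ is an injection }\eta\to\lambda\text{ for some }0<\eta<\lambda\}.
\]

\begin{lemma} \label{L:Generic}
Let $g$ be $Q_\lambda$-generic over $K$ and let $q\in Q_\lambda$.
\begin{enumerate}
\item If $0<\eta<\lambda$ and $\gamma<\lambda$, then some $j\in J_\lambda$ with domain $\eta$ and range disjoint from $\gamma$ satisfies $q\sqsubseteq g\circ j$.
\item Let $\rho_0\in K$ inject a bounded subset of $\lambda$ into $\lambda$, and suppose $q(\xi)\subseteq g(\rho_0(\xi))$ for all $\xi\in\dom\rho_0$. Then $\rho_0$ extends to a permutation $\rho\in K$ of $\lambda$ with $q\sqsubseteq g\circ\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), any condition can be extended by copying the first $\eta$ columns of $q$ to an unused interval above $\gamma$. For (2), let $\eta$ bound $\dom\rho_0$ and the indices of the non-empty columns of $q$. Take $j$ from (1) with range above $\ran\rho_0$. In $K$, extend $\rho_0\cup j\rs(\eta\setminus\dom\rho_0)$ to a permutation.
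\end{proof}

Let $\QQ$ be the finite support product having one copy of $Q_\lambda$ at each coordinate $(\lambda,i)$, where $\lambda$ is a stage and $i<\lambda$. Let $\QQ_\delta\in K$ be its restriction to the stages below $\delta$, and let $\PP_\delta=\mathbb C\times\QQ_\delta$. Let $G$ consist of $h$ together with a $\QQ$-generic over $M[h]$. We write $G(\lambda,i)$ for the generic function at $(\lambda,i)$, and $G\rs\delta$ and $q\rs\delta$ for restrictions to $\PP_\delta$. Put
\[
W_\lambda=M[G\rs\lambda],\qquad \mathcal H_\lambda=H(\lambda)^{W_\lambda},
\]
where $H(\lambda)$ is the set of sets hereditarily of size ${<}\lambda$.

In $M[h]$ we have $|Q_\mu|=|J_\mu|=\mu$ by $\mathsf{GCH}$. Since $\lambda$ is a successor cardinal, it follows that $|\PP_\lambda|<\lambda$. So $W_\lambda$ is a model of $\ZFC$ in which $\lambda$ is regular and $|\mathcal H_\lambda|=\lambda$. Moreover $W_\lambda=L(\mathcal H_\lambda)$, because $S$ and $G\rs\lambda$ belong to $\mathcal H_\lambda$. Finally, $W_\lambda$ has a canonical well-ordering, uniformly definable from $G\rs\lambda$. By the homogeneity of $\mathbb C$, these facts hold for every generic.

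\subsection{The Model $\N$}

At stage $\lambda$ we make a structureless copy $Y_\lambda$ of the set of all small sets built so far. The small pieces of the copying map go into the model.

\begin{definition} \label{D:Model}
By recursion on $\lambda$ we define the following objects. Here $I\rs\lambda=\langle I_\mu:\mu<\lambda\rangle$.
\begin{enumerate}
\item $\N_\lambda$ is the class of sets hereditarily definable in $W_\lambda$ from $I\rs\lambda$, elements of $M$, and finitely many generators of stage ${<}\lambda$.
\item $U_\lambda=\N_\lambda\cap\mathcal H_\lambda$. Since $\lambda\subseteq U_\lambda$, this set has size $\lambda$ in $W_\lambda$. Let $e_\lambda:U_\lambda\to\lambda$ be the least bijection in the canonical well-ordering.
\item For $d\in U_\lambda$, let
\[
g_{\lambda,d}=G(\lambda,e_\lambda(d)),\qquad f_\lambda(d)=\{g_{\lambda,d}\circ j:j\in J_\lambda\}.
\]
\item $Y_\lambda=\ran f_\lambda$ and $F_\lambda=\{f_\lambda\circ j:j\in U_\lambda\text{ is an injective function}\}$.
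\item $I_\lambda=(\mathcal H_\lambda,F_\lambda)$. The \emph{generators of stage $\lambda$} are the members of $F_\lambda\cup\bigcup Y_\lambda$.
\end{enumerate}
The model is $\N=\bigcup_\lambda\N_\lambda$.
\end{definition}

By genericity all the columns of all the $G(\lambda,i)$ are distinct, so $f_\lambda$ is one to one. The set $Y_\lambda$ is the union of the ranges of the members of $F_\lambda$.

Let $T_\lambda$ be the set of finite sequences whose entries are elements of $S$ or generators of stage ${<}\lambda$. It is definable from $S$ and $I\rs\lambda$. Since $M=L(S)$, the class $\N_\lambda$ consists of the sets hereditarily definable in $W_\lambda$ from $S$, $I\rs\lambda$, ordinals and a member of $T_\lambda$. By the usual argument for $\mathrm{HOD}$, it is a transitive model of $\ZF$ containing $M$.

\begin{lemma} \label{L:Basic}
Let $\lambda<\delta$.
\begin{enumerate}
\item $\N_{\lambda_0}=M$, $\N_\lambda\subseteq\N_\delta$ and $U_\lambda\subseteq U_\delta$.
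\item $U_\lambda$ is a transitive member of $\N_\lambda$. It is closed under pairs, unions, binary products, and subsets lying in $\N_\lambda$. For all $w,D\in U_\lambda$ it contains an injection $w\to U_\lambda\setminus D$.
\item $F_\lambda,Y_\lambda\in\N_\delta$. Also $T_\mu\in U_\mu$ for every stage $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality follows from the homogeneity of $\mathbb C$. The inclusions hold because $W_\lambda=L(\mathcal H_\lambda)$ is definable in $W_\delta$ from $I\rs\delta$.

(2) $U_\lambda$ is definable in $W_\lambda$ from $\lambda$, $S$ and $I\rs\lambda$. The closure properties are inherited from $\N_\lambda$ and $\mathcal H_\lambda$. For the injection take $x\mapsto(D,x)$.

(3) Each column of $g_{\lambda,d}\circ j$ is definable from this generator and an ordinal. Each $f_\lambda(d)$ is definable from the generator $f_\lambda\rs\{d\}$. Together with (1), this puts the generators of stage $\lambda$, and then $F_\lambda$ and $Y_\lambda$, in $\N_\delta$. The transitive closure of $F_\lambda$ has size at most $\lambda$ in $W_\delta$. Since $S$ is countable in $M[h]$ and $\mu$ is a successor cardinal, we get $T_\mu\in U_\mu$.
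\end{proof}

\subsection{Changing the generic}

In this subsection and the next we fix a stage $\delta$, and $G$ may be any $\PP_\delta$-generic over $M$. A superscript shows the generic from which an object is computed. Put
\[
G\approx G'\quad\text{if}\quad M[G]=M[G']\ \text{ and }\ I^G\rs\delta=I^{G'}\rs\delta .
\]
In that case $W_\lambda$, $\N_\lambda$ and $U_\lambda$ are the same for $G$ and $G'$ whenever $\lambda\le\delta$. The labelings $e_\lambda$ may differ. So a change at one stage must be followed by a relabeling of all later coordinates.

\begin{lemma} \label{L:Relabel}
Let $\lambda\le\delta$, and let $\QQ'$ be the part of $\QQ_\delta$ with stages $\ge\lambda$. Let $\langle\dot\pi_\mu:\lambda\le\mu<\delta\rangle\in W_\lambda$, where $\dot\pi_\mu$ is a $\QQ'\rs\mu$-name for a permutation of $\mu$, with value $\pi_\mu$ under $G$. Then $G'(\mu,i)=G(\mu,\pi_\mu(i))$ defines a $\QQ'$-generic over $W_\lambda$.
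\end{lemma}

\begin{proof}
Call $p\in\QQ'$ \emph{full} if $p\rs\mu$ decides $\dot\pi_\mu^{-1}(i)$ for every coordinate $(\mu,i)$ used by $p$. Every condition has a full extension, by induction on its largest stage $\mu$: first extend the part below $\mu$ to make the decisions needed at $\mu$, and then make that part full. For full $p$ define $p^*$ by $p^*(\mu,\dot\pi_\mu^{-1}(i))=p(\mu,i)$, using the decided values.

Let $p$ be full and let $\mathcal D\in W_\lambda$ be dense. Choose $r\le p^*$ in $\mathcal D$. It suffices to find $q\le p$ forcing $r\in G'$. We go through the finitely many stages $\mu$ used by $r$ in increasing order. Suppose that $q\in\QQ'\rs\mu$ extends $p\rs\mu$ and forces $r\rs\mu\in G'$. Extend $q$ within $\QQ'\rs\mu$ to decide $\dot\pi_\mu(i)$ for each $(\mu,i)$ used by $r$. Then put $r(\mu,i)$ at the coordinate $(\mu,\dot\pi_\mu(i))$. Since $r\le p^*$, the result extends $p$ at stage $\mu$ also. After the last stage we have the required condition.
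\end{proof}

\begin{lemma} \label{L:Change}
Let $\lambda\le\delta$.
\begin{enumerate}
\item If $G_1$ is $\PP_\lambda$-generic and $G_1\approx G\rs\lambda$, then there is $G'\approx G$ such that $G'\rs\lambda=G_1$ and $g^{G'}_{\mu,d}=g^G_{\mu,d}$ whenever $\lambda\le\mu<\delta$ and $d\in U_\mu$.
\item Suppose $\lambda<\delta$. Let $\pi\in\N_\lambda$ be a permutation of $U_\lambda$. For $d\in U_\lambda$ let $\rho_d\in K$ be a permutation of $\lambda$, with $\rho_d$ the identity for all but finitely many $d$. Then there is $G'\approx G$ such that $G'\rs\lambda=G\rs\lambda$,
\[
g^{G'}_{\lambda,d}=g^G_{\lambda,\pi(d)}\circ\rho_d,\qquad f^{G'}_\lambda=f^G_\lambda\circ\pi,
\]
and $g^{G'}_{\mu,d}=g^G_{\mu,d}$ whenever $\lambda<\mu<\delta$ and $d\in U_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We define $G'$ by recursion, and show that $G'\rs\mu$ is generic and $G'\rs\mu\approx G\rs\mu$ for all stages $\mu\in[\lambda,\delta]$. If this holds at $\mu<\delta$, the two generics have the same $U_\mu$, and we put
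\[
\pi_\mu=e^G_\mu\circ(e^{G'}_\mu)^{-1},\qquad G'(\mu,i)=G(\mu,\pi_\mu(i)).
\]
This gives $g^{G'}_{\mu,d}=g^G_{\mu,d}$ for all $d$, and hence $I^{G'}_\mu=I^G_\mu$.

The recursion computes $\pi_\mu$ inside $W_\mu$, uniformly from $\mu$, $G\rs\mu$ and $G_1\in W_\lambda$. Let $\dot\pi_\mu$ name the result of this computation if it is a permutation of $\mu$, and the identity otherwise. If the assertion holds at all stages below $\mu$, then Lemma \ref{L:Relabel} (with $\mu$ for $\delta$) and the product lemma show that $G'\rs\mu$ is generic. It belongs to $M[G\rs\mu]$. Conversely $G\rs\lambda\in M[G_1]$, and the same recursion with the two generics interchanged recovers $G\rs\mu$ inside $M[G'\rs\mu]$. Thus $G'\rs\mu\approx G\rs\mu$.

(2) The required change at stage $\lambda$ is induced by an automorphism, lying in $W_\lambda$, of the part of $\QQ$ at stage $\lambda$. It therefore yields a $\PP_{\lambda^+}$-generic $G_1$ with the same extension as $G\rs\lambda^+$, where $\lambda^+$ is the next stage. Composition with $\rho_d$ permutes $J_\lambda$, so $f^{G_1}_\lambda=f^G_\lambda\circ\pi$. Composition with $\pi$ permutes the injections in $U_\lambda$, so $F_\lambda$ is unchanged. Hence $G_1\approx G\rs\lambda^+$, and (1) applies.
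\end{proof}

\subsection{Supports}

Generators are indexed by sets that may themselves depend on earlier generators. A support has to record this whole history.

\begin{definition}
Terms and symbols are the elements of $M$ given by the following recursion.
\begin{enumerate}
\item A \emph{term of level $\lambda$} is a tuple $t=(\lambda,\alpha,\varphi,m,s_1,\dots,s_k)$, where $\alpha$ is an ordinal, $\varphi$ is a formula, $m\in M$, and the $s_i$ are symbols of stage ${<}\lambda$. Its value $t^G$ is the subset of $V_\alpha^{W_\lambda}$ defined over that structure by $\varphi$ from $m,I\rs\lambda,s_1^G,\dots,s_k^G$. (It is $\emptyset$ if one of these is not in $V_\alpha$.) Let $d(t)=t^G$ if $t^G\in U_\lambda$, and $d(t)=\emptyset$ otherwise.
\item If $t$ is a term of level $\lambda$ and $0<\beta<\lambda$, then $[t]$ and $[t,\beta]$ are \emph{symbols of stage $\lambda$}. With $d=d(t)$, their values are the generators
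\[
[t]^G=f_\lambda\rs(d\cup\{d\}),\qquad [t,\beta]^G=g_{\lambda,d}\rs\beta .
\]
\item The \emph{predecessor} of $[t,\beta]$ is $[t]$, and the predecessors of $[t]$ are the symbols $s_i$ of $t$. A \emph{support} is a finite set of symbols of stage ${<}\delta$ that is closed under predecessors.
\item For a support $E$, a set or property is \emph{$E$-definable} if it is definable in $W_\delta$ from $I\rs\delta$, elements of $M$, and the values of the symbols in $E$.
\end{enumerate}
\end{definition}

Every member of $\N_\lambda$ is the value of a term of level $\lambda$. This follows from reflection by induction on $\lambda$. Indeed, for $\mu<\lambda$, a generator $f_\mu\circ j$ equals $[t]^G\circ j$ where $t^G=\ran j$, and $j\in\N_\mu$. A generator $g_{\mu,d}\circ j$ equals $[t,\beta]^G\circ j$ where $t^G=d$ and $\ran j\subseteq\beta$, and $j\in M$. Consequently, for $\lambda\le\delta$, every member of $\N_\lambda$ is $E$-definable for a support $E$ whose symbols have stage ${<}\lambda$.

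For a support $E$, a stage $\mu<\delta$ and $d\in U_\mu$, put
\begin{align*}
D_\mu(E)&=\textstyle\bigcup\{\dom[t]^G:[t]\in E\text{ has stage }\mu\}\in U_\mu,\\
\gamma_\mu(E,d)&=\max\bigl(\{0\}\cup\{\beta:\text{some }[t,\beta]\in E\text{ of stage }\mu\text{ has }d(t)=d\}\bigr).
\end{align*}
Write $G\approx_EG'$ if $G\approx G'$ and $s^G=s^{G'}$ for all $s\in E$. Then every term whose symbols lie in $E$ has the same value for both generics. By induction on stages, if $G\approx G'$, then $G\approx_EG'$ provided that
\begin{equation} \label{E:Keep}
f^{G'}_\mu\rs D_\mu(E)=f^G_\mu\rs D_\mu(E)\quad\text{and}\quad
g^{G'}_{\mu,d}\rs\gamma_\mu(E,d)=g^G_{\mu,d}\rs\gamma_\mu(E,d)
\end{equation}
for all $\mu<\delta$ and $d\in U_\mu$, where $D_\mu$ and $\gamma_\mu$ are computed from $G$.

\begin{definition}
A condition $q\in\PP_\delta$ \emph{locates} $E$ if, for every $[t,\beta]\in E$, of stage $\mu$ say, $q\rs\mu$ decides the ordinal $e_\mu(d(t))$. We call the decided value $i(t)$. The condition $q$ \emph{fits $(E,G)$ at $\lambda$} if it locates $E$, $q\rs\lambda\in G$, and $q(\mu,i(t))\sqsubseteq[t,\beta]^G$ for every $[t,\beta]\in E$ of stage $\mu\ge\lambda$.
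\end{definition}

All sufficiently strong conditions in $G$ locate $E$, and these fit $(E,G)$ at every $\lambda$. The next lemma is the main tool of the paper.

\begin{lemma} \label{L:Fit}
If $q$ fits $(E,G)$ at $\lambda$, then there is $G'\approx_EG$ such that $q\in G'$, $G'\rs\lambda=G\rs\lambda$, and $f^{G'}_\mu=f^G_\mu$ for all $\mu<\delta$.
\end{lemma}

\begin{proof}
Start with $G'=G$, and treat the finitely many stages $\mu\ge\lambda$ used by $q$ in increasing order. Suppose that $G'$ has the required properties, except that we know only $q\rs\mu\in G'$.

Let $(\mu,i)$ be used by $q$, and let $d$ satisfy $e^{G'}_\mu(d)=i$. If $[t,\beta]\in E$ has stage $\mu$ and $d(t)=d$, then $i(t)=i$, because $q\rs\mu\in G'$. Since $q$ fits $(E,G)$ and $G'\approx_EG$, we get
\[
q(\mu,i)\sqsubseteq g^{G'}_{\mu,d}\rs\gamma_\mu(E,d).
\]
By Lemma \ref{L:Generic}(2), some permutation $\rho_d\in K$ of $\mu$ is the identity on $\gamma_\mu(E,d)$ and satisfies $q(\mu,i)\sqsubseteq g^{G'}_{\mu,d}\circ\rho_d$.

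Apply Lemma \ref{L:Change}(2) at $\mu$, with these finitely many $\rho_d$ and with $\pi$ the identity. None of the maps $f$ changes, and by \eqref{E:Keep} the symbols of $E$ keep their values. The new generic contains the part of $q$ with stages $\le\mu$.
\end{proof}

\begin{lemma}[Symmetry] \label{L:Sym}
Let $\psi$ be an $E$-definable property and let $\mu<\delta$. If $j,j'\in U_\mu$ are injections with the same domain and with ranges disjoint from $D_\mu(E)$, then $\psi(f_\mu\circ j)$ implies $\psi(f_\mu\circ j')$.
\end{lemma}

\begin{proof}
Choose an injection $j''\in U_\mu$ with the same domain whose range avoids $D_\mu(E)\cup\ran j\cup\ran j'$. Interchange each $j(x)$ with $j''(x)$, and then each $j''(x)$ with $j'(x)$. The composite is a permutation $\pi\in\N_\mu$ of $U_\mu$ that fixes $D_\mu(E)$ pointwise and satisfies $\pi\circ j=j'$. By Lemma \ref{L:Change}(2) and \eqref{E:Keep}, there is $G_1\approx_EG$ with $G_1\rs\mu=G\rs\mu$ and $f^{G_1}_\mu=f_\mu\circ\pi$.

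Let $q\in G$ locate $E$ and force $\psi(f_\mu\circ j)$. In this statement $j$ is represented by a $\PP_\mu$-name, and the generators occurring in $\psi$ by their symbols. Then $q$ fits $(E,G_1)$ at $\mu$. Let $G'$ be obtained from $G_1$ by Lemma \ref{L:Fit}. It gives the same model, the same parameters of $\psi$, and the same value to the name for $j$. Since $q\in G'$, we obtain $\psi(f_\mu\circ\pi\circ j)$.
\end{proof}

\begin{lemma}[Continuity] \label{L:Cont}
Let $[t]\in E$ have stage $\mu$, and put $d=d(t)$, $g=g_{\mu,d}$ and $\gamma=\gamma_\mu(E,d)$. Let $\psi$ be $E$-definable. Suppose that $j\in J_\mu$, $\ran j\cap\gamma=\emptyset$ and $\psi(g\circ j)$. Then there is $r\in Q_\mu$ with $r\sqsubseteq g\circ j$ such that $\psi(g\circ j')$ holds whenever $j'\in J_\mu$, $\dom j'=\dom j$, $\ran j'\cap\gamma=\emptyset$ and $r\sqsubseteq g\circ j'$.
\end{lemma}

\begin{proof}
Choose $\beta<\mu$ with $\ran j\subseteq\beta$, and let $E^*=E\cup\{[t,\beta]\}$. Let $q\in G$ locate $E^*$ and force $\psi([t,\beta]\circ j)$. Put $q_0=q(\mu,i(t))$, and let $r$ have the columns $r(\xi)=q_0(j(\xi))$ for $\xi\in\dom j$.

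Given $j'$, use Lemma \ref{L:Generic}(2) to extend $\mathrm{id}_\gamma\cup(j'\circ j^{-1})$ to a permutation $\rho\in K$ with $q_0\sqsubseteq g\circ\rho$. Replacing $g$ by $g\circ\rho$ as in Lemma \ref{L:Change}(2) gives $G_1\approx_EG$ with $[t,\beta]^{G_1}=(g\circ\rho)\rs\beta$. So $q$ fits $(E^*,G_1)$ at $\mu$. Lemma \ref{L:Fit} now yields $\psi(g\circ\rho\circ j)$, which is $\psi(g\circ j')$.
\end{proof}

\subsection{$\ZF$ is true in $\N$}

We return to the class generic $G$, and apply the preceding lemmas to its restrictions $G\rs\delta$. The full extension collapses all uncountable cardinals. In $\N$, however, later stages add no subsets to the small sets of earlier ones.

\begin{lemma} \label{L:NoNew}
If $u\in U_\lambda$, $A\subseteq u$ and $A\in\N$, then $A\in U_\lambda$.
\end{lemma}

\begin{proof}
Choose $\delta>\lambda$ with $A\in\N_\delta$, and write $G$ for $G\rs\delta$. Let $A=t^G$, where $t$ is a term of level $\delta$ whose symbols lie in a support $E$.

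We first show that $A\in W_\lambda$. Let $p\in G$ locate $E$, and let $\Phi$ be the set of $q\le p$ that fit $(E,G)$ at $\lambda$. Then $\Phi\in W_\lambda[\vec c\,]$, where $\vec c$ lists the finitely many functions $G(\mu,i(t'))$ for $[t',\beta]\in E$ of stage $\mu\ge\lambda$. For every $\PP_\lambda$-name $\dot x$,
\[
\dot x^G\in A\iff\text{some }q\in\Phi\text{ forces }\dot x\in t .
\]
From left to right take $q\in G$. From right to left apply Lemma \ref{L:Fit}, which changes the value of neither $\dot x$ nor $t$. Hence $A\in W_\lambda[\vec c\,]$.

By $(\ast)$, $W_\lambda$ is an extension of $K$ by a forcing of size ${<}\lambda$. The tuple $\vec c$ is generic over $W_\lambda$ for a finite product that is ${<}\lambda$-closed in $K$. Since $|u|<\lambda$ in $W_\lambda$, Lemma \ref{L:Facts}(3) gives $A\in W_\lambda$.

Now let $\dot A$ be a $\PP_\lambda$-name for $A$, and let $q\in G$ locate $E$ and force $\dot A=t$. Let $\mathcal G$ be the set of $\PP_\lambda$-generics $G_1\approx G\rs\lambda$ that contain $q\rs\lambda$ and give each symbol of $E$ of stage ${<}\lambda$ the same value as $G$ does. This set contains $G\rs\lambda$. It is definable in $W_\lambda$ from $I\rs\lambda$, elements of $M$, and finitely many generators of stage ${<}\lambda$.

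Let $G_1\in\mathcal G$, and extend it to $G_2\approx G$ by Lemma \ref{L:Change}(1). By induction on stages $G_2\approx_EG$, so $q$ fits $(E,G_2)$ at $\lambda$. Lemma \ref{L:Fit} gives $G_3\approx_EG$ with $q\in G_3$ and $G_3\rs\lambda=G_1$. Therefore $\dot A^{G_1}=t^{G_3}=A$.

So $A$ is definable in $W_\lambda$ as the common value of $\dot A$ under the members of $\mathcal G$. Since $A\subseteq u$, it lies in $\N_\lambda$, and hence in $U_\lambda$.
\end{proof}

\begin{theorem}
$\N$ is a transitive model of $\ZF$ with the same ordinals as $M$.
\end{theorem}

\begin{proof}
Let $\lambda(\alpha)=\lambda_0^{+\alpha+1}$, computed in $M[h]$. We show by induction that $V_\alpha\cap\N\in U_{\lambda(\alpha)}$. By the induction hypothesis and Lemma \ref{L:NoNew},
\[
V_\alpha\cap\N\subseteq\textstyle\bigcup_{\beta<\alpha}U_{\lambda(\beta)} .
\]
The right side is a transitive subset of $\N_{\lambda(\alpha)}$, of size at most $\lambda_0^{+\alpha}$ in $W_{\lambda(\alpha)}$. So $V_\alpha\cap\N=V_\alpha\cap\N_{\lambda(\alpha)}$, and this set belongs to $U_{\lambda(\alpha)}$.

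Thus Power Set holds in $\N$. As $\N$ is an increasing union of transitive models of $\ZF$, only Separation and Collection remain.

We check that $\QQ$ has the property in Lemma \ref{L:Facts}(4) over $M[h]$. Given dense classes $D_i$, close off in $\omega$ steps to find an ordinal $\zeta$ such that every condition with stages below $\zeta$ has, for each $i$, an extension in $D_i$ with stages below $\zeta$. These extensions form a predense set, because any $q$ is compatible with every extension of $q\rs\zeta$ whose stages are below $\zeta$.

So the full extension satisfies Replacement for formulas mentioning $G$. The continuous hierarchy $\langle V_\alpha\cap\N\rangle$ is definable there. By the reflection argument, any finitely many formulas are absolute between $\N$ and $V_\alpha\cap\N$ for arbitrarily large $\alpha$. This gives Collection. It also gives Separation, since $V_\alpha\cap\N$ belongs to the $\ZF$-model $\N_{\lambda(\alpha)}\subseteq\N$.
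\end{proof}

\subsection{The sizes of sets in $\N$}

To bound the witnesses, we show that a set which depends essentially on a late stage has large well-orderable subsets. This plays the part that small index theorems play in \cite{HT}.

\begin{lemma} \label{L:Small}
In $\N$, if $\aleph(X)<\lambda$, then $X$ is equinumerous with a member of $U_\lambda$.
\end{lemma}

\begin{proof}
Let $\kappa=\aleph(X)^\N$. Choose $\delta>\lambda$ with $X\in\N_\delta$, and a support $E_0$ such that $X$ is $E_0$-definable. Given $x\in X$, let $E_1\supseteq E_0$ be a support of least size such that $x$ is $E_1$-definable. We claim that every symbol in $E_1\setminus E_0$ has stage ${<}\lambda$.

Suppose not. Choose $s\in E_1\setminus E_0$ of largest stage $\mu\ge\lambda$, and of the form $[t,\beta]$ if there is such a symbol of that stage. Then $E=E_1\setminus\{s\}$ is a support containing $E_0$. We reach a contradiction by showing that $x$ is $E$-definable. Call two functions \emph{disjoint} if their ranges are disjoint.

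\vskip.1in
\noindent\textbf{Case 1.} $s=[t]$.

Let $D=D_\mu(E)$ and $w=\dom(s^G)\setminus D$. The sets $d(t)$, $w$ and $f_\mu\rs D$ are $E$-definable. Hence so is
\[
O=\{y\in F_\mu:\dom y=w\text{ and }y\text{ is disjoint from }f_\mu\rs D\},
\]
and $x=\Psi(f_\mu\rs w)$ for some $E$-definable function $\Psi$ on $O$. By Lemma \ref{L:Sym}, all values of $\Psi$ lie in $X$. By the same lemma, applied to injections with domain $2\times w$, the equation $\Psi(y)=\Psi(y')$ holds either for all disjoint $y,y'\in O$ or for none.

Suppose that it holds for none. Since $\kappa<\mu$, there is an injection $j:\kappa\times w\to U_\mu\setminus D$ in $U_\mu$. Then $\xi\mapsto\Psi(f_\mu\circ j(\xi,\cdot))$ injects $\kappa$ into $X$. This map is defined from $\Psi$ and the generator $f_\mu\circ j$, so it lies in $\N_\delta$, which is impossible.

So the equation always holds. Any two members of $O$ are disjoint from some third member. Hence $\Psi$ is constant, and $x$ is $E$-definable.

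\vskip.1in
\noindent\textbf{Case 2.} $s=[t,\beta]$.

Here $[t]\in E$. Let $d=d(t)$, $g=g_{\mu,d}$ and $\gamma=\gamma_\mu(E,d)$. Both $f_\mu(d)$ and $g\rs\gamma$ are $E$-definable. If $\beta\le\gamma$ we are done, so let $\beta=\gamma+\eta$ with $\eta>0$. The set
\[
O=\{y\in f_\mu(d):\dom y=\eta\text{ and }y\text{ is disjoint from }g\rs\gamma\}
\]
is $E$-definable. It consists of the $g\circ j$ with $j\in J_\mu$, $\dom j=\eta$ and $\ran j\cap\gamma=\emptyset$. We have $x=\Psi(y_0)$, where $y_0=\langle g(\gamma+\xi):\xi<\eta\rangle$ and $\Psi$ is an $E$-definable function on $O$. For $r\in Q_\mu$ put $O_r=\{y\in O:r\sqsubseteq y\}$. If $\Psi$ is constant on $O_r$ for some $r\sqsubseteq y_0$, then $x$ is $E$-definable, since $r\in M$.

Suppose that there is no such $r$. By Lemma \ref{L:Cont} there is $r_0\sqsubseteq y_0$ such that every $y\in O_{r_0}$ satisfies
\begin{equation} \label{E:Bad}
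\Psi(y)\in X,\text{ and there is no }r\sqsubseteq y\text{ with }\Psi\text{ constant on }O_r .
\end{equation}
Let $y,y'\in O_{r_0}$ be disjoint, and suppose $\Psi(y)=\Psi(y')$. Apply Lemma \ref{L:Cont} to their concatenation. It gives $r\sqsubseteq y$ and $r'\sqsubseteq y'$ such that $\Psi(z)=\Psi(z')$ for all disjoint $z\in O_r$ and $z'\in O_{r'}$. By Lemma \ref{L:Generic}(1), any two members of $O_r$ are disjoint from a common member of $O_{r'}$. So $\Psi$ is constant on $O_r$, contrary to \eqref{E:Bad}.

Thus $\Psi$ takes different values at disjoint members of $O_{r_0}$. Since $\eta\cdot\kappa<\mu$, Lemma \ref{L:Generic}(1) gives a generator $g\circ j$ that is the concatenation of $\kappa$ members of $O_{r_0}$. These are pairwise disjoint. Applying $\Psi$ to them injects $\kappa$ into $X$ within $\N_\delta$, which is impossible. The claim is proved.

\vskip.1in
For $\tau\in T_\lambda$, let $X_\tau$ be the set of $x\in X$ that are definable in $W_\delta$ from $\tau$, $S$, $I\rs\delta$, the values of the symbols in $E_0$, and ordinals. By the claim, $X=\bigcup_\tau X_\tau$. Ordering by least definitions well-orders $X_\tau$, uniformly in $\tau$. The family of these well-orderings lies in $\N_\delta$, so each has type ${<}\kappa$.

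Hence $\N$ contains a map from a subset of $T_\lambda\times\kappa$ onto $X$. The relation of having the same image is a subset of $(T_\lambda\times\kappa)^2\in U_\lambda$, so it belongs to $U_\lambda$ by Lemma \ref{L:NoNew}. Its set of equivalence classes belongs to $U_\lambda$ and is equinumerous with $X$ in $\N$.
\end{proof}

\subsection{$\FR$ is true in $\N$}

\begin{lemma} \label{L:Indisc}
Let $\chi:F_\lambda\times U_\lambda\to U_\lambda$ be in $\N$. Then there is $D\in U_\lambda$ such that
\[
\chi(f_\lambda\circ j,a)=\chi(f_\lambda\circ j',a)
\]
whenever $a\in U_\lambda$ and $j,j'\in U_\lambda$ are injections with the same domain and with ranges disjoint from $D$.
\end{lemma}

\begin{proof}
Choose $\delta>\lambda$ and a support $E$ such that $\chi\in\N_\delta$ is $E$-definable, and let $D=D_\lambda(E)$. Given $a$, $j$ and $j'$, put $c=\chi(f_\lambda\circ j,a)$. Since $a,c\in\N_\lambda$, they become definable after adding to $E$ symbols of stage ${<}\lambda$. This does not alter $D$. Apply Lemma \ref{L:Sym} to the property ``$\chi(y,a)=c$''.
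\end{proof}

\begin{theorem} \label{T:FR}
In $\N$, $|Y_\lambda|\le|\Pw^2(\lambda)|$, and $Y_\lambda\to(X)^*_X$ whenever $\aleph(X)<\lambda$. In particular, $\FR$ is true in $\N$.
\end{theorem}

\begin{proof}
Each member of $Y_\lambda$ is a set of partial functions $\lambda\times\lambda\to2$, which gives the inequality.

By Lemma \ref{L:Small} we may assume that $X\in U_\lambda$. Let $\chi:\Pw(Y_\lambda)\to X$ be a coloring in $\N$, and take $D$ from Lemma \ref{L:Indisc} for the map $(y,a)\mapsto\chi(\ran y)$. Let $w\in U_\lambda$ be a copy of $X$ disjoint from $D$, and put $H=f_\lambda[w]$. Since $f_\lambda\rs w\in F_\lambda$, we have $H\in\N$ and $|H|=|X|$ there.

Let $z,z'\subseteq H$ be equinumerous in $\N$. Pulling a bijection back along $f_\lambda\rs w$ gives a bijection $j:v\to v'$ in $\N$, where $v,v'\subseteq w$, $f_\lambda[v]=z$ and $f_\lambda[v']=z'$. By Lemma \ref{L:NoNew}, $j\in U_\lambda$. Comparing $\mathrm{id}_v$ with $j$ gives $\chi(z)=\chi(z')$.
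\end{proof}

The proof also shows that in $\N$ every set injects into $\Pw^2(\alpha)$ for some ordinal $\alpha$. So $\mathsf{KW}$ cannot be weakened to this statement in Proposition \ref{P:SVC}. The next theorem extends the result on graphs in \cite{GS} from countable graphs to all graphs.

\begin{theorem} \label{T:Graphs}
In $\N$, for every graph $\Gamma$ and every set $C$ there is a graph $\Delta$ with the following property. For every coloring of the sets of vertices of $\Delta$ by elements of $C$, there is an induced copy of $\Gamma$ in $\Delta$ in which isomorphic induced subgraphs have the same color.
\end{theorem}

\begin{proof}
Let $\Gamma=(V,\mathcal E)$, and choose $\lambda$ with $\Gamma,C\in U_\lambda$. The vertices of $\Delta$ are the ranges of the members of $F_\lambda$. Two distinct vertices are adjacent if they intersect. Given a coloring $\chi$, take $D$ from Lemma \ref{L:Indisc} for the map $(y,a)\mapsto\chi(\{y[w]:w\in a\})$.

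Let $B=\omega\times(\mathcal E\cup\{\emptyset\})$, and identify $\mathcal E\sqcup(V\times B)$ with a member of $U_\lambda$ disjoint from $D$. For $v\in V$ put
\[
w_v=\{e\in\mathcal E:v\in e\}\cup(\{v\}\times B).
\]
Then $v\mapsto f_\lambda[w_v]$ embeds $\Gamma$ in $\Delta$ as an induced subgraph.

For $v\in z\subseteq V$, let $w^z_v$ be $w_v$ with the edges contained in $z$ removed. There is a canonical bijection $k^z_v:w^z_v\to B$. For each edge $e\in w_v^z$ it sends $e$ to $(0,e)$ and $(v,(n,e))$ to $(n+1,e)$. It sends every other $(v,(n,e))$ to $(n,e)$.

Let $b:z\to z'$ be an isomorphism of induced subgraphs of $\Gamma$. Define $j$ on $\bigcup_{v\in z}w_v$ by $j(e)=b[e]$ for edges $e\subseteq z$, and by $(k^{z'}_{b(v)})^{-1}\circ k^z_v$ on $w^z_v$. Then $j$ is an injection and $j[w_v]=w_{b(v)}$ for $v\in z$. By Lemma \ref{L:NoNew}, $j$ and $z$ belong to $U_\lambda$, and hence so does $a=\{w_v:v\in z\}$. Comparing $j$ with the identity shows that the copies of $z$ and $z'$ have the same color.
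\end{proof}

\section{Three Models and $\mathsf{ER}$}

We now make three choices of $S$. The first two use the following computation.

\begin{lemma} \label{L:Five}
If $(\ast)$ holds with $K=L$ and $\lambda_0=\aleph_2^L$, then $\FR_5$ is true in $\N$.
\end{lemma}

\begin{proof}
Work in $\N$. A surjection from $A$ onto $B$ gives $|\Pw(B)|\le|\Pw(A)|$. Also, $\Pw(\nu)$ maps onto $(\nu^+)^L$ for every infinite ordinal $\nu$. Let $X$ be infinite and let $\kappa=\aleph(X)$. By Theorem \ref{T:FR}, it suffices to find a stage $\lambda>\kappa$ with $|\Pw^2(\lambda)|\le|\Pw^5(X)|$.

If $\kappa>\omega$, then $\lambda=(\kappa^+)^L$ is a stage. Every ordinal below $\kappa$ is the order type of a family of subsets of $X$ under inclusion, so $\Pw^2(X)$ maps onto $\kappa$. Therefore
\[
|\Pw^2(\lambda)|\le|\Pw^3(\kappa)|\le|\Pw^5(X)|.
\]
If $\kappa=\omega$, let $\lambda=\aleph_2^L$. Counting the elements of finite subsets maps $\Pw(X)$ onto $\omega$. Therefore
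\[
|\Pw^2(\lambda)|\le|\Pw^3(\aleph_1^L)|\le|\Pw^4(\omega)|\le|\Pw^5(X)|.\qedhere
\]
\end{proof}

\subsection{The Model $\N^{L}$}

Let $S=\omega$, so that $M=L$ and $\mathbb C$ is countable. Then $(\ast)$ holds with $K=L$ and $\lambda_0=\aleph_2^L$. Call the resulting model $\N^L$.

\begin{theorem} \label{T:NL}
In $\N^L$, $\FR_5$ and $\BG$ are true, every uncountable set has a subset of size $\aleph_1$, and $\AC$ is false.
\end{theorem}

\begin{proof}
$\FR_5$ holds by Lemma \ref{L:Five}. Under $\AC$ no set $Y$ satisfies $Y\to(\omega)^\omega_2$ \cite{ER52}, so $\AC$ is false.

By Lemma \ref{L:NoNew}, every subset of $\aleph_1^L\times\aleph_1^L$ in the model lies in $L$. In particular $\aleph_1=\aleph_1^L$. If $X$ has no subset of size $\aleph_1$, then $\aleph(X)<\lambda_0$. By Lemma \ref{L:Small}, $X$ is then equinumerous with a member of $L$. So it is well-orderable, and hence countable.

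Every uncountable graph therefore has an induced subgraph isomorphic to a graph on $\aleph_1$. The latter graph lies in $L$, where the theorem of Dushnik and Miller \cite{DM} provides a denumerable independent set or a clique of size $\aleph_1$.
\end{proof}

\subsection{The Model $\N^{C}$}

Form the second Cohen model \cite[Section 5.4]{JechAC} over $L$. It lies inside an extension $L[c]$ by a countable forcing. It contains a sequence $\langle P_n:n\in\omega\rangle$ of pairs with no choice function, and this sequence is hereditarily countable in $L[c]$. Let $S$ be the transitive closure of $\{\langle P_n:n\in\omega\rangle\}$, and let $M=L(S)$. Since $M$ is contained in the Cohen model, it has no choice function for the pairs.

Take $h$ generic over $L[c]$. As $S$ is countable in $L[c]$, the model $L[c][h]$ is an extension of $L$ by a countable forcing. By Lemma \ref{L:Facts}(2), $M[h]$ is an extension of $L$ by a Boolean algebra of size at most $\aleph_1$ in $L$. It has the same cardinals as $L$. So $(\ast)$ holds with $K=L$ and $\lambda_0=\aleph_2^L$. Call the resulting model $\N^C$.

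\begin{theorem} \label{T:NC}
In $\N^C$, $\FR_5$ is true, and $\AC^{\aleph_0}_2$, $\mathsf{RT}$ and $\T$ are false.
\end{theorem}

\begin{proof}
$\FR_5$ holds by Lemma \ref{L:Five}. A choice function for the pairs would be a subset of $S\times S\in U_{\lambda_0}$. By Lemma \ref{L:NoNew} it would lie in $\N_{\lambda_0}=M$. So $\AC^{\aleph_0}_2$ fails, and with it $\mathsf{RT}$ and $\T$.
\end{proof}

Theorems \ref{T:NL} and \ref{T:NC} prove Theorem \ref{T:Main}(2).

\subsection{The Models $\N^{\theta}$}

Let $M_0$ be any countable model of $\ZF$, and let $\theta>\omega$ be a limit ordinal of $M_0$. Put $S=V_\theta^{M_0}$ and $M=L(S)^{M_0}$, and choose $K$ and $\lambda_0$ as in $(\ast)$. Call the resulting model $\N^\theta$.

\begin{theorem} \label{T:Cons}
$\N^\theta$ is a model of $\ZF+\FR$ with the same $V_\theta$ as $M_0$. Consequently, every local sentence provable in $\ZF+\FR$ is provable in $\ZF$.
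\end{theorem}

\begin{proof}
$\FR$ holds by Theorem \ref{T:FR}. For $\alpha<\theta$ we have $V_\alpha^M\in S\subseteq U_{\lambda_0}$. By Lemma \ref{L:NoNew}, all subsets of $V_\alpha^M$ in $\N^\theta$ lie in $M$. By induction on $\alpha$ it follows that $V_\theta\cap\N^\theta=S$.

If a local sentence $\sigma$ is not provable in $\ZF$, choose $M_0$ and $\theta$ so that $V_\theta^{M_0}\models\neg\sigma$. Then $\sigma$ is false in $\N^\theta$.
\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then in $\ZF$:
\begin{enumerate}
\item $\ERe$ does not imply $\ERt$, and $\ERt$ does not imply $\ERs$;
\item neither of $\ERt$ and $\ERe$ implies, or is implied by, either of $\BG$ and $\T$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\ERt$ is local, and by Proposition \ref{P:SVC} it is not a theorem of $\ZF$. By Theorem \ref{T:Cons} it does not follow even from $\FR$. The second assertion follows from Proposition \ref{P:Sharp} and Theorem \ref{T:NC}.

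(2) In $\N^C$, $\ERt$ is true and $\T$ is false. For the other direction, take a symmetric extension satisfying $\mathsf{DC}_{\aleph_1}+\neg\AC$ \cite[Chapter 8]{JechAC}. There $\BG$ is true by \cite[Theorem 4.1]{BG}, and $\ERe$ is false by Proposition \ref{P:SVC}.
\end{proof}

This completes the proof of Theorem \ref{T:Main}.

\section{Summary of the results}

The diagram places the three forms beside those of the Erd\H{o}s-Dushnik-Miller theorem. A crossed arrow is an implication that is not provable in $\ZF$.

\begin{center}
\begin{tikzpicture}
\node (AC) at (-2,4) {$\boxed{\AC\leftrightarrow\DM\leftrightarrow\ERs}$};
\node (F5) at (4,4) {$\FR_5$};
\node (Et) at (0,2) {$\ERt$};
\node (F) at (4,2) {$\FR$};
\node (Ee) at (0,0) {$\ERe$};
\node (BG) at (-4,2) {$\BG$};
\node (T) at (-4,0.3) {$\T$};
\node (C2) at (-4,-1.5) {$\AC^{\aleph_0}_2$};
\draw[thick,->] (AC)--(Et);
\draw[thick,->] (AC)--(BG);
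\draw[thick,->] (BG)--(T);
\draw[thick,->] (T)--(C2);
\draw[thick,->] (F5)--(Et);
\draw[thick,->] (F5)--(F);
\draw[thick,->] (Et)--(Ee);
\draw[thick,->] (F)--(Ee);
\draw[thick,->] (F)--(Et) node[pos=0.5] {$/$} node[pos=0.3,above] {$\N^\theta$};
\draw[thick,->] (Et)--(C2) node[pos=0.65,sloped] {$/$} node[pos=0.8,below right] {$\N^C$};
\draw[thick,->] (BG)--(Ee) node[pos=0.25,sloped] {$/$};
\end{tikzpicture}
\end{center}

\section{Questions and concluding remarks}

\begin{enumerate}
\item What is the least $k$ for which ``$\Pw^k(X)\to(X)^*_X$ for all infinite $X$'' is consistent with $\ZF$? The coloring $\partial$ on $2^\omega$ rules out $k\le1$, so $2\le k\le5$.
\item Does ``$\Pw^2(X)\to(X)^2_X$ for all infinite $X$'' imply $\AC$? By Theorem \ref{T:NC}, for $n\ge5$ the statement ``$\Pw^n(X)\to(X)^n_X$ for all infinite $X$'' does not.
\item Is $\FR$, or $\FR_5$, consistent with dependent choice? Our proofs of Lemmas \ref{L:Fit} and \ref{L:Small} use the finiteness of conditions and supports.
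\item Does $\ERe$ imply $\AC$ in the presence of the Boolean prime ideal theorem?
\end{enumerate}

\end{document}
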